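\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of the Universal Protocol for\\Quantized Linear Computations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real dataset can be stored with redundancy so that every linear combination of its entries with quantized coefficients is recoverable from few storage nodes. Ramkumar, Raviv, and Tamo built explicit schemes of this kind for $\pm1$ coefficients and proved that such schemes are universal: one encoding serves every finite coefficient set, with the access multiplied by the additive complexity of the set. We give a short, self-contained proof of this result. Universality is read off from one sumset inclusion, which also yields the equivalence of all two-valued computations. The explicit parameters were originally obtained from amalgamated direct sums, normal codes, piecewise constant codes, and a computer verification. We replace all four by Hamming blocks placed next to one long block with a single parity node, and for three of the five original families we obtain smaller redundancy.
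\end{abstract}

\section{Introduction}

Suppose that a user spreads a vector $\bx\in\R^k$ over many storage nodes and later needs the value $\bw\bx^\intercal$, where the coefficient vector $\bw$ was unknown at storage time. In applications such as inference with quantized models, the entries of $\bw$ come from a small set $\cA$. Storing some linear combinations of the data in advance then lets the user contact fewer nodes, and the question is how much access a given amount of redundancy saves.

Ho, Bruck, and Agrawal~\cite{HBA} approached this question for $\cA=\{0,1\}$ through covering codes. Ramkumar, Raviv, and Tamo~\cite{RRT} improved their parameters and treated every finite $\cA$. Their main result is a universal protocol, established in three steps. A covering code gives a scheme for $\pm1$ coefficients~\cite[Thm.~2]{RRT}. Five families of codes give explicit points on the tradeoff~\cite[Sec.~III-B]{RRT}. Finally, the universality theorem~\cite[Thm.~4]{RRT} turns any scheme for $\pm1$ coefficients into one that serves all finite sets $\cA$ at once, with the access multiplied by a quantity $C(\cA)$ called the complexity of $\cA$. We prove all three steps in full, without relying on any outside result.

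\subsection*{Our Contributions}
\begin{itemize}
\item We prove the universality theorem in one paragraph, starting from a scheme for \emph{any} two values. That paragraph replaces a decomposition lemma and three decoding calculations~\cite[Prop.~1, Lem.~2, Thm.~4]{RRT}. The extra node and the decomposition of the query are ideas from~\cite{RRT}, so the gain here is a shorter and more general argument for the same mechanism.

\item We obtain the explicit points by a different construction, and this is the larger simplification. The original argument lengthens every block by a repetition code, which requires the theory of normal codes. We pool all of the added coordinates into one block. Only the Hamming code of length seven, the repetition code, and the whole space are then needed. Every point of the five families is matched or improved.

\item As supplements, we show that the factor $C(\cA)$ in the universality theorem is exact for some encodings, and we give a proof without determinants that almost all geometric progressions have maximal complexity.
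\end{itemize}
The first step, from a covering code to a scheme, already has a one-paragraph proof. We include it for completeness and claim no improvement on it.

\subsection*{Organization of the Paper}
Section~\ref{sec:prelim} sets up the model, describes the three codes we use, and reviews earlier proofs. The schemes for $\pm1$ coefficients appear in Section~\ref{sec:two}, and universality is proved in Section~\ref{sec:general}. Section~\ref{sec:complexity} contains the two supplements, on which the main proof does not depend.

\section{Preliminaries}\label{sec:prelim}

Vectors are rows, and $\one$ is the vector whose entries all equal $1$. For $\cA,\cB\subseteq\R$ and $s,z\in\R$, we write $\cA+\cB=\{a+b\mid a\in\cA,\ b\in\cB\}$ and $s+z\cB=\{s+zb\mid b\in\cB\}$.

\subsection{Problem statement}
We work in the model of~\cite{RRT}. An \emph{encoding} of $\bx\in\R^k$ assigns to each of $n$ nodes one fixed linear combination $\bg\bx^\intercal$. It is \emph{systematic} if each $x_j$ is held by some node. For a finite set $\cA\subset\R$, an \emph{$\cA$-protocol with parameters $(k,n,\ell)$} is an encoding together with a rule that, given $\bw\in\cA^k$, selects at most $\ell$ nodes and recovers $\bw\bx^\intercal$ from their contents for every $\bx$.

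\begin{definition}[\cite{RRT}]
A pair $(\alpha,\beta)$ is \emph{$\cA$-feasible} if it is the limit of $(n/k,\ell/k)$ along a sequence of $\cA$-protocols with strictly increasing $k$.
\end{definition}

Increasing $\alpha$ preserves feasibility, since nodes can be duplicated. We also use ordinary time-sharing, as in~\cite[Prop.~2]{RRT}.

\begin{observation}\label{obs:add}
The parameter triples of $\cA$-protocols can be added: apply the protocols to disjoint blocks of $\bx$ and sum the answers. This preserves systematic storage. In particular, taking $t\to\infty$ copies of a protocol with parameters $(k,n,\ell)$ shows that $(n/k,\ell/k)$ is $\cA$-feasible.
\end{observation}

\subsection{Covering codes}\label{sec:codes}
We write binary codes over the alphabet $\{\pm1\}$, so that complementing a word means negating it. The \emph{covering radius} of $\cC\subseteq\{\pm1\}^p$ is the least $r$ such that every word of $\{\pm1\}^p$ differs from some codeword in at most $r$ positions. Let $\hat c$ be the number of codewords up to sign, that is, the number of distinct sets $\{\bc,-\bc\}$ with $\bc\in\cC$. We need three classical examples.
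\begin{itemize}
\item The whole space $\{\pm1\}^p$ has $r=0$ and $\hat c=2^{p-1}$.
\item The repetition code $\{\one,-\one\}$ of length $2j$ has $r=j$ and $\hat c=1$.
\item The Hamming code~\cite{Hamming} of length $7$ has $r=1$ and $\hat c=8$. To see this, label the positions by the nonzero elements of $\mathbb{F}_2^3$, and let $\sigma(\bw)$ be the sum of the labels at which $\bw$ equals $-1$. The code is the kernel of the surjective homomorphism $\sigma:\{\pm1\}^7\to\mathbb{F}_2^3$, so it has $16$ words. It is closed under negation because the seven labels sum to zero. Any other word $\bw$ becomes a codeword when position $\sigma(\bw)$ is flipped.
\end{itemize}

\subsection{Related work}
The idea of storing one value per codeword and correcting it with a few data entries is due to Ho, Bruck, and Agrawal~\cite{HBA}, as is the scheme with a single parity node. Storing only one of $\pm\bc$, the notion of complexity, and the universality theorem are due to Ramkumar, Raviv, and Tamo~\cite{RRT,RRTAllerton}. Their explicit codes rest on the amalgamated direct sum and on piecewise constant codes~\cite{GS,CLS}, and the normality of one code is checked by computer. Time-sharing is used in~\cite{RRT} to interpolate between the resulting points. Here it takes the place of those constructions.

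Two later papers revisit these arguments. The same authors~\cite{RRTNonbinary} extend them to non-binary codes, again proving an affine equivalence and a universality theorem separately, and again using amalgamation. Li and Wootters~\cite{LW}, whose subject is lower bounds and approximate recovery, summarize the covering code argument in essentially the form given in Theorem~\ref{thm:cover} below. They also note that a block construction of their own lies on a segment between two known points, an observation of the same kind as our Theorem~\ref{thm:explicit}. We know of no other proofs of the results considered here.

\section{Two-Valued Linear Computations}\label{sec:two}

This section treats $\cA=\{\pm1\}$. We first recall how a code gives a protocol, and then derive the explicit points from the three codes of Section~\ref{sec:codes}.

\subsection{Systematic storage from a covering code}

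\begin{theorem}[{\cite[Thm.~2]{RRT}}]\label{thm:cover}
Every code $\cC\subseteq\{\pm1\}^p$ of covering radius $r$, linear or not, gives a systematic $\{\pm1\}$-protocol with parameters $(p,p+\hat c,r+1)$. Hence $\bigl(\frac{p+\hat c}{p},\frac{r+1}{p}\bigr)$ is $\{\pm1\}$-feasible with systematic storage.
\end{theorem}

\begin{proof}
Store $x_1,\dots,x_p$ and, up to sign, the values $\bc\bx^\intercal$ for $\bc\in\cC$. Given $\bw\in\{\pm1\}^p$, let $\bc$ be a nearest codeword. In
\[
\bw\bx^\intercal=\bc\bx^\intercal+(\bw-\bc)\bx^\intercal,
\]
the first term is obtained from one node, and the second involves at most $r$ entries of $\bx$. Feasibility follows from Observation~\ref{obs:add}.
\end{proof}

When $\cC$ is the whole space, the nodes holding the $x_j$ are never read. Deleting them gives the non-systematic pairs $(2^{p-1}/p,1/p)$ of~\cite[Sec.~III-C]{RRT}.

\subsection{Explicit pairs without amalgamation}

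Table~\ref{tab:families} lists the five families of~\cite{RRT}. The first three arise from a short code by adding $2i$ coordinates at a cost of $i$ accesses. Giving these coordinates their own parity node would cost one more node and one more access in every block, and amalgamation serves to avoid that cost. However, the added coordinates of \emph{all} blocks can share one parity node. The cost is then paid only once, and it vanishes in the limit.

\begin{table}[ht]
\centering
\caption{The pairs $(n/k,\ell/k)$ of~\cite[Sec.~III-B]{RRT}, and the values $n'\le n$ obtained here. The omitted member $\texttt{HamExp}_0$ equals $\texttt{HamAmal}_0$.}
\label{tab:families}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llllll}
\toprule
Family & Range & $k$ & $\ell$ & $n$ & $n'$\\
\midrule
$\texttt{HamAmal}_i$       & $i\ge0$ & $7+2i$ & $2+i$ & $15+2i$       & $15+2i$\\
$\texttt{NonlinAmal}_i$    & $i\ge0$ & $6+2i$ & $2+i$ & $12+2i$       & $34/3+2i$\\
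$\texttt{PiecewiseAmal}_i$ & $i\ge0$ & $5+2i$ & $2+i$ & $9+2i$        & $23/3+2i$\\
$\texttt{HamExp}_i$        & $i\ge1$ & $7+i$  & $2$   & $7+i+2^{i+3}$ & $15+i+2^{i+2}$\\
$\texttt{HalfSpace}_i$     & $i\ge1$ & $i$    & $1$   & $i+2^{i-1}$   & $i+2^{i-1}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{thm:explicit}
For every row of Table~\ref{tab:families} and every $i$ in its range, the pair $(n'/k,\ell/k)$ is $\{\pm1\}$-feasible with systematic storage. Hence so is $(n/k,\ell/k)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:cover}, the Hamming code, the repetition code, and the whole space give systematic protocols with parameters
\[
(7,15,2),\qquad (2j,\,2j+1,\,j+1),\qquad (p,\,p+2^{p-1},\,1).
\]
We combine them by Observation~\ref{obs:add}. The third triple with $p=i$ is the last row of the table. The sum of its instances $p=4$ and $p=3+i$ is the triple $(k,n',\ell)$ of the fourth row.

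For integers $a\ge1$ and $b\ge0$, take $ta$ Hamming blocks and one repetition block with $j=tb$, omitting the latter if $b=0$. Up to an additive $1$ in the last two entries, the parameters are $t$ times
\begin{equation}\label{eq:mix}
(7a+2b,\ 15a+2b,\ 2a+b).
\end{equation}
For $(a,b)=(3,3i)$, $(2,2+3i)$, and $(1,4+3i)$, the triple~\eqref{eq:mix} equals $3(k,n',\ell)$ in the first, second, and third row, respectively. Let $t\to\infty$.
\end{proof}

The inequality $n'\le n$ is strict throughout the second and third rows, and for $i\ge2$ in the fourth. For instance, $\texttt{PiecewiseAmal}_9$ has access ratio $11/23$ and redundancy ratio $27/23\approx1.17$, whereas Theorem~\ref{thm:explicit} attains the same access ratio with redundancy ratio $77/69\approx1.12$.

\section{General Quantized Linear Computations}\label{sec:general}

We now pass from two coefficients to any finite number of them. The loss in access is measured by the following quantity.

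\begin{definition}[\cite{RRT}]
The \emph{complexity} $C(\cA)$ of a finite set $\cA\subset\R$ is the least $\theta\ge1$ such that $\cA$ is contained in a sum of $\theta$ sets, each consisting of one or two real numbers.
\end{definition}

\begin{example}
The identity $\{1,2,3,4\}=\frac52+\frac12\{\pm1\}+\{\pm1\}$ shows that this set has complexity $2$. It also says how to answer a query with these coefficients: combine the sum of the data with the answers to two $\pm1$ queries.
\end{example}

The general case is no harder. Taking $\cB=\{\pm1\}$ below gives the universality theorem~\cite[Thm.~4]{RRT}, with the same encoding as in that paper.

\begin{theorem}\label{thm:universal}
Let $\cB\subset\R$ have two elements. Take any $\cB$-protocol with parameters $(k,n,\ell)$, and append a node holding $\one\bx^\intercal$. For every finite $\cA\subset\R$, this encoding supports an $\cA$-protocol with parameters $(k,\,n+1,\,C(\cA)\ell+1)$. Consequently, if $(\alpha,\beta)$ is $\cB$-feasible, then one sequence of encodings makes $(\alpha,C(\cA)\beta)$ $\cA$-feasible for all finite $\cA$ simultaneously.
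\end{theorem}

\begin{proof}
Let $\theta=C(\cA)$. Every set of one or two reals is an affine image of $\cB$, so there are $s,z_1,\dots,z_\theta\in\R$ with $\cA\subseteq s+z_1\cB+\dots+z_\theta\cB$. Applying this to each coordinate gives
\begin{equation}\label{eq:inclusion}
\cA^k\subseteq s\one+z_1\cB^k+\dots+z_\theta\cB^k.
\end{equation}
Thus, for $\bw\in\cA^k$, the value $\bw\bx^\intercal$ is a linear combination of the new node and the outputs of $\theta$ runs of the given protocol. These use at most $\theta\ell+1$ nodes in total. Dividing the parameters by $k$ and letting $k\to\infty$ proves the last assertion.
\end{proof}

Since $\cB$ is arbitrary, the two-value equivalence~\cite[Prop.~1]{RRT} is a special case.

\begin{corollary}
All two-element coefficient sets have the same feasible pairs, and a protocol for one of them serves all the others with one additional node.
\end{corollary}

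\begin{proof}
Two-element sets have complexity $1$, so Theorem~\ref{thm:universal} applies with factor $1$ in both directions.
\end{proof}

Combining Theorems~\ref{thm:explicit} and~\ref{thm:universal} gives the explicit universal protocols.

\begin{corollary}
For each member of each family in Table~\ref{tab:families}, one sequence of systematic encodings makes $(n'/k,\ C(\cA)\ell/k)$ $\cA$-feasible for every finite $\cA\subset\R$.
\end{corollary}

\begin{remark}
The proof of Theorem~\ref{thm:universal} uses only that the summands are affine images of $\cB$. Arithmetic progressions of equal length are affine images of one another, so the same paragraph proves the non-binary version~\cite[Thm.~3]{RRTNonbinary}, in which $\cB$ and the summands are progressions of a fixed length.
\end{remark}

\section{Additive Complexity of a Set}\label{sec:complexity}

We close with two short facts about the factor $C(\cA)$.

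\subsection{The factor is exact}
For the following encoding, any way of answering all queries yields an inclusion of the form~\eqref{eq:inclusion}. Hence no other decoding method can lower the factor in Theorem~\ref{thm:universal} for all encodings.

\begin{proposition}\label{prop:exact}
Let $|\cA|\ge2$, $\theta=C(\cA)$, and $p=\theta|\cA|$. Encode $t$ blocks as in Theorem~\ref{thm:cover} with $\cC=\{\pm1\}^p$, so that $\ell=t$, and append $\one\bx^\intercal$. Then some $\bw\in\cA^{tp}$ requires at least $\theta\ell$ nodes.
\end{proposition}

\begin{proof}
Let each block of $\bw$ contain each element of $\cA$ exactly $\theta$ times. Suppose that nodes $\bg_1\bx^\intercal,\dots,\bg_m\bx^\intercal$ determine $\bw\bx^\intercal$. Then $\bw$ lies in the span of the $\bg_i$. Otherwise some $\bx$ is orthogonal to all $\bg_i$ but not to $\bw$, and these nodes cannot distinguish it from zero.

If $m<\theta t$, then some block has fewer than $\theta$ of its own nodes accessed. On that block, $\bw$ equals $s\one+\sum_{i=1}^{d}z_i\bu_i+\be$, where $d<\theta$, each $\bu_i\in\{\pm1\}^p$, and $\be$ has fewer than $\theta$ nonzero entries. Every element of $\cA$ occurs at a position where $\be$ vanishes, so $\cA\subseteq s+\{\pm z_1\}+\dots+\{\pm z_d\}$. Since $|\cA|\ge2$, we have $d\ge1$. Absorbing $s$ into the first summand gives $C(\cA)\le d<\theta$, a contradiction.
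\end{proof}

\subsection{Sets of highest complexity}
A set $\{a_1,\dots,a_M\}$ with $M\ge2$ has complexity at most $M-1$, since it lies in $\{a_1,a_2\}+\{0,a_3-a_1\}+\dots+\{0,a_M-a_1\}$. The next statement contains~\cite[Props.~7--9]{RRT}. Its first part, with its hyperplane argument, is~\cite[Prop.~7]{RRT}. We observe that the same hyperplanes also handle geometric progressions.

\begin{proposition}
Fix $M\ge2$. The vectors $(a_1,\dots,a_M)$ whose entries form an $M$-element set of complexity less than $M-1$ lie in finitely many hyperplanes. Moreover, only finitely many common ratios occur among the $M$-element geometric progressions of complexity less than $M-1$. In particular, every sufficiently large ratio gives complexity $M-1$.
\end{proposition}

\begin{proof}
By~\eqref{eq:inclusion} with $\cB=\{0,1\}$ and $k=M$, such a vector lies in the span of at most $M-1$ vectors from $\{0,1\}^M$. There are finitely many such spans, and for each we fix a nonzero vector $(\lambda_1,\dots,\lambda_M)$ orthogonal to it. If the span contains $(a,a\rho,\dots,a\rho^{M-1})$ with $a\ne0$, then $\sum_j\lambda_j\rho^{j-1}=0$, which holds for at most $M-1$ values of $\rho$.
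\end{proof}

\section{Discussion}
The universal protocol of~\cite{RRT}, including its explicit parameters, needs only three classical codes, time-sharing, and the inclusion~\eqref{eq:inclusion}. Two limitations should be noted. First, our schemes for the amalgamated families use one node that depends on a number of entries growing with $k$, so they are not block constructions in the sense of~\cite{LW}. The model permits such a node, and the universal protocol already uses one to hold $\one\bx^\intercal$. Second, Proposition~\ref{prop:exact} concerns particular encodings, and it does not rule out universal encodings with a milder dependence on $\cA$.

The pairs given by~\eqref{eq:mix} all lie on the segment from $(1,1/2)$ to $(15/7,2/7)$. This segment is a natural benchmark for future systematic constructions of low redundancy.

\end{document}
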